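\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\Vol}{Volume}

\title{{\bf A short proof of the local laminarity criterion in all dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Th\'elin proved that complex submanifolds of the unit ball of $\Cc^l$ whose curvature is dominated by their volume have woven limits, and laminar limits in codimension one. We deduce this theorem from one differential inequality for the radius of the inverse branches of a linear projection.
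\end{abstract}

Keywords: currents, laminarity.

Classification: 32U40, 32H50.

\section*{Introduction}

This article concerns the analytic structure that survives in the limit of a sequence $M_n$ of $s$-dimensional analytic subsets of the unit ball $B$ of $\Cc^l$.

For bounded volumes, Bishop's theorem \cite{Bi} provides limits that are analytic sets. In general one studies the limits of the normalized currents of integration, and asks for geometric conditions that make them averages of pieces of complex manifolds. Such currents are called woven, or laminar when the pieces do not cross (see Section \ref{prelim}). For curves in $\Pp^2(\Cc)$, conditions of this kind were found by E.~Bedford, M.~Lyubich and J.~Smillie \cite{BLS} and by R.~Dujardin \cite{Du1}. For smooth curves in the ball of $\Cc^2$, H.~de Th\'elin \cite{Det1} showed that it is enough for the genus to be dominated by the area. In higher dimension there is a global criterion of T.-C.~Dinh \cite{Di}, and a local one of de Th\'elin \cite{Det2}, which is our subject.

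Let $M$ be a smooth analytic subset of $B$ of pure dimension $s$, and let $\widetilde G(l-s,l)$ be the Grassmannian of $(l-s)$-dimensional planes of $\Pp^l(\Cc)\supset\Cc^l$. Following \cite{Det2}, the \emph{curvature} of $M$ is the volume in $\Cc^l\times\widetilde G(l-s,l)$ of
$$\widetilde M=\{(x,\Dcal):\ x\in M\cap\Dcal,\ \Dcal \text{ is not transverse to } T_xM\}.$$
We give a new proof of the following statement.

\begin{theorem}[de Th\'elin \cite{Det2}]\label{main}
Let $M_n$ be smooth analytic subsets of $B$ of dimension $s$, such that the currents $T_n=[M_n]/\Vol(M_n)$ converge to a current $T$. If $\Vol(\widetilde{M_n})=O(\Vol(M_n))$, then $T$ is woven. If moreover $s=l-1$, then $T$ is laminar.
\end{theorem}

The only earlier proof we know is that of \cite{Det2}, to which the later accounts \cite{DD} and \cite{Du2} refer. It slices $M_n$ into curves and bounds their genus by the Gauss--Bonnet formula, after modifying their boundaries. It then finds discs in these curves by the Ahlfors-type method of \cite{Det1}, and assembles the discs into balls by the Sibony--Wong theorem \cite{SW}.

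None of these steps is needed here, and all dimensions are treated at once. Given an orthogonal projection $\pi$ onto $\Cc^s$, let $j$ be its Jacobian on $M$, and let $\delta(x)$ be the radius of the largest ball centered at $\pi(x)$ that lifts to $M$ through $x$. We observe that the function $w=j^2e^{\delta-1}/\delta$ tends to $0$ at the critical points of $\pi$, and that elsewhere
$$\Delta\log w\ \geq\ w-2\kappa,$$
where $-\kappa$ is the scalar curvature of $M$. An integration by parts then bounds the integral of $j^2/\delta$ in terms of the volume and the curvature. So $\delta$ is seldom small, and the theorem follows.

The ingredients are classical. The plurisubharmonicity of $-\log\delta$ goes back to Hartogs and Oka, and we prove it by the argument of Cartan and Thullen (see \cite{Ho}). The inequality above is of the type studied by Keller and Osserman \cite{Ke,Os}, and testing against a power of a cut-off function is a standard device for semilinear equations (see for instance \cite{BP}). Lemma \ref{curv} is a Crofton-type estimate in the spirit of Langevin and Shifrin \cite{LS}, whose formula is used for curves in \cite{Det2}. The final passage from graphs over cubes to a woven current is the usual one of \cite{BLS,Du1,Det1,Di,Det2}, except that we choose the projection so that a single one suffices.

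The text is organized as follows. The first section contains the definitions and notation. The second proves the estimate for one submanifold. The third applies it to the sequence $M_n$ and proves the criterion.

\section{Preliminaries}\label{prelim}

We use the definitions of \cite{Det2}. Let $T$ be a positive current of bidimension $(s,s)$ on an open set $\Omega\subset\Cc^l$. Its trace measure is denoted by $\|T\|$, normalized so that it is the volume measure in the case of a submanifold.

\begin{definition}\label{def1}
The current $T$ is uniformly woven in $\Omega$ if each point of its support has an open neighborhood $U$, contained in a polydisc $P$, on which
$$T=\int[\Gamma\cap U]\,d\lambda(\Gamma),$$
for a measure $\lambda$ on the irreducible $s$-dimensional analytic subsets of $P$ of volume at most some constant. It is uniformly laminar if, in addition, the intersection of any two elements of the support of $\lambda$ is empty or of dimension $s$.
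\end{definition}

\begin{definition}\label{def2}
The current $T$ is woven (resp.\ laminar) if it is the limit of an increasing sequence of currents $S_k$ that are uniformly woven (resp.\ uniformly laminar) in open sets $\Omega_k\subset\Omega$ with $\|T\|(\partial\Omega_k)=0$.
\end{definition}

The cases $s=0$ and $s=l$ of the theorem are trivial, so we assume $1\le s\le l-1$. Let $\omega$ be the standard K\"ahler form of $\Cc^l$. On a complex submanifold $M$ of dimension $s$, the symbols $dV$, $\nabla$ and $\Delta$ refer to the induced metric. We normalize $dd^c$ so that the Poincar\'e--Lelong formula reads $dd^c\log|F|^2=[\operatorname{div}F]$, for a holomorphic function $F$ that vanishes on no open set. There is a constant $c_s>0$ such that
\begin{equation}\label{lap}
dd^cf\wedge\omega^{s-1}=c_s\,\Delta f\,dV\quad\text{on }M.
\end{equation}
In particular, plurisubharmonic functions on $M$ are subharmonic. Also, if $\psi$ is a test function on $B$, then $|\Delta(\psi_{|M})|$ has a bound independent of $M$.

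Differential inequalities are understood in the sense of distributions. We will use the following chain rule. Suppose that $v$ is locally Lipschitz, that $\Delta v\ge g$ with $g$ locally bounded, and that $\phi\in C^\infty(\Rr)$ satisfies $\phi'(v)\geq0$. Then
\begin{equation}\label{chain}
\Delta\phi(v)\ \ge\ \phi'(v)\,g+\phi''(v)\,|\nabla v|^2 .
\end{equation}
Indeed, the inequality $-\int\nabla v\cdot\nabla\chi\,dV\ge\int g\chi\,dV$ extends by approximation to Lipschitz functions $\chi\ge0$ with compact support, and it suffices to replace $\chi$ by $\phi'(v)\chi$.

Finally, $G(p,l)$ is the Grassmannian of $p$-dimensional linear subspaces of $\Cc^l$. If $E\in G(s,l)$ and $D\in G(l-s,l)$ are represented by multivectors $\Lambda$ and $\xi$, we set
$$j(E,D)=\frac{|\Lambda\wedge\xi|^2}{|\Lambda|^2\,|\xi|^2}\in[0,1].$$
This is the product of the squares of the $s$ singular values of the orthogonal projection $E\to D^\perp$. It vanishes exactly when $E$ and $D$ are not transverse.

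\section{The case of a single submanifold}

Let $M$ be a smooth analytic subset of $B$ of dimension $s$, with finite volume and curvature. Fix any $D\in G(l-s,l)$, and let $\pi$ be the orthogonal projection onto $D^\perp$, which we identify isometrically with $\Cc^s$. Put
$$j(x)=j(T_xM,D),\qquad X=\{x\in M:\ j(x)>0\}.$$
Thus $X$ is the open set where $\pi_{|M}$ is a local biholomorphism. For $x\in X$, let $\sigma_x:(\Cc^s,0)\to(M,x)$ be the holomorphic germ such that $\pi(\sigma_x(z))=\pi(x)+z$. Let $\delta(x)$ be the largest $r$ such that $\sigma_x$ extends to a holomorphic map from $\{|z|<r\}$ to $M$. This extension takes its values in $X$. Since $\pi(B)$ is the unit ball, we have $0<\delta\le1$.

The aim of this section is the following estimate.

\begin{proposition}\label{key}
For $0<\rho<1$ there is a constant $c(\rho)$, depending only on $\rho$ and $l$, such that
$$\int_{X\cap\rho B}\frac{j^2}{\delta}\,dV\ \le\ c(\rho)\left(\Vol(M)+\Vol(\widetilde M)\right).$$
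\end{proposition}

We first control the Laplacian of $\log j$ by the curvature. We then establish three elementary properties of $\delta$. The proposition follows by combining the two.

\subsection{Control of the scalar curvature}

Locally on $M$, represent $T_xM$ by a nonvanishing holomorphic $s$-vector $\Lambda(x)$. The smooth function $\kappa=\Delta\log|\Lambda|^2$ does not depend on this choice, and $\kappa\ge0$ because $\log|\Lambda|^2$ is plurisubharmonic. We view $\Lambda\wedge\xi\in\bigwedge^l\Cc^l\simeq\Cc$ as a holomorphic function. It has no zero in $X$, so
\begin{equation}\label{logj}
\Delta\log j=-\kappa\quad\text{on }X.
\end{equation}

\begin{lemma}\label{curv}
We have $\int_M\kappa\,dV\le C\,\Vol(\widetilde M)$, where $C$ depends only on $l$.
\end{lemma}

\begin{proof}
In this proof $D$ varies in $G=G(l-s,l)$, and $dD$ is the unitarily invariant volume form of mass $1$. Consider
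$$Z=\{(x,D)\in M\times G:\ j(T_xM,D)=0\}.$$
The map $(x,D)\mapsto(x,x+D)$ embeds $\Cc^l\times G$ in $\Cc^l\times\widetilde G(l-s,l)$ and sends $Z$ onto $\widetilde M$. Its differential is bounded below on the compact set $\overline B\times G$, so $\Vol(Z)\le C\,\Vol(\widetilde M)$.

Locally, $Z$ is the zero set of $F(x,D)=\Lambda(x)\wedge\xi(D)$, where $\xi(D)$ is a holomorphic representative of $D$. These local equations define a divisor $Z'$ with support $Z$. In a standard affine chart of $G$, each $F(x,\cdot)$ is a nonzero polynomial of degree at most $l$. Hence the multiplicities of $Z'$ are at most $l$.

Let $L(x,D)=\log j(T_xM,D)$. By the Poincar\'e--Lelong formula,
$$dd^cL=[Z']-dd^c\log|\Lambda|^2-dd^c\log|\xi|^2 .$$
Test this identity against $\chi(x)\,\omega^{s-1}\wedge dD$, where $\chi\in C_c^\infty(M)$ and $0\le\chi\le1$. The last term contributes nothing, since $dD$ has maximal degree on $G$. By \eqref{lap},
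$$c_s\int_M\Big(\int_GL(x,D)\,dD\Big)\Delta\chi\,dV=\int_{Z'}\chi\,\omega^{s-1}\wedge dD-c_s\int_M\chi\kappa\,dV .$$
The inner integral on the left is finite, and it is independent of $x$ by unitary invariance. So the left side is zero. As the form $\omega^{s-1}\wedge dD$ is bounded, we get $\int_M\chi\kappa\,dV\le C\,\Vol(Z)$. It remains to let $\chi$ increase to $1$.
\end{proof}

\subsection{The radius of the inverse branches}

\begin{lemma}\label{radius}
The function $\delta$ has the following properties.
\begin{enumerate}
\item[(i)] It is locally Lipschitz on $X$, and $|\nabla\delta|^2\ge j$ almost everywhere.
\item[(ii)] The function $-\log\delta$ is plurisubharmonic on $X$.
\item[(iii)] Every point of $M$ has a neighborhood $W$ such that $j/\delta$ is bounded on $W\cap X$.
\end{enumerate}
\end{lemma}

The bound in (iii) depends on $M$, but it will not enter the estimates.

\begin{proof}
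(i) Fix $x\in X$ and put $d(z)=\delta(\sigma_x(z))$ for $|z|<\delta(x)$. The germ attached to the point $\sigma_x(z)$ is $\sigma_x(z+\cdot)$. Hence $d(z)\ge d(0)-|z|$, and in the same way $d(z')\ge d(z)-|z-z'|$ for $z,z'$ near $0$. So $d$ is Lipschitz near $0$.

Take $0<\epsilon<d(0)/2$ and set $r=\min_{|z|=\epsilon}d(z)$, so that $r>\epsilon$. The germ $\sigma_x$ extends, with values in $M$, to each ball of radius $r$ centered on the sphere $\{|z|=\epsilon\}$. The intersection of two such balls is convex and contains $0$, so the extensions agree. The union of these balls is $\{|z|<r+\epsilon\}$. Therefore
$$\min_{|z|=\epsilon}d(z)\le d(0)-\epsilon .$$
Suppose that $\delta$ is differentiable at $x$, which is true for almost every $x$. Letting $\epsilon\to0$, we see that the Euclidean gradient of $d$ at $0$ has norm at least $1$. Near $x$ we have $\delta=d(\pi(\cdot)-\pi(x))$, so $|\nabla\delta(x)|$ is at least the smallest singular value of $\pi_{|T_xM}$. All the singular values are at most $1$, hence $|\nabla\delta(x)|^2\ge j(x)$.

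\medskip

(ii) Let $f$ be a polynomial on $\Cc^l$ with $|f|\le1$ on $B$, let $v\in\Cc^s$ be a unit vector, and let $k\ge1$. Denote by $a_{f,v,k}(x)$ the coefficient of $\tau^k$ in the Taylor series of $\tau\mapsto f(\sigma_x(\tau v))$. It is a holomorphic function of $x\in X$. We claim that
$$\frac1{\delta(x)}=\sup_{f,v,k}|a_{f,v,k}(x)|^{1/k}.$$
This proves (ii), since $-\log\delta$ is then a continuous supremum of plurisubharmonic functions.

By Cauchy's inequalities, the supremum is at most $1/\delta(x)$. Conversely, suppose that it is at most $1/r$ for some $r>0$. For each $f$, the homogeneous term of degree $k$ of $f\circ\sigma_x$ is then bounded by $(|z|/r)^k$. So $f\circ\sigma_x$ extends to $\{|z|<r\}$, with
$$|f\circ\sigma_x(z)|\le(1-|z|/r)^{-1}.$$
Taking the coordinate functions for $f$, we extend $\sigma_x$ to this ball as a map to $\Cc^l$. Taking $f=\ell^m$, with $\ell$ a linear form of norm $1$ and $m\to\infty$, we get $|\sigma_x|\le1$. Since $|\sigma_x(0)|<1$, the maximum principle shows that $\sigma_x$ has values in $B$. Then $\sigma_x^{-1}(M)$ is an analytic subset of $\{|z|<r\}$ with nonempty interior, so it is the whole ball. Thus $\delta(x)\ge r$, and the claim follows.

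\medskip

(iii) This is the inverse function theorem with its usual bounds. Parametrize $M$ near the given point by a chart $\varphi$ defined near $\{|\zeta|\le2\}$, and put $g=\pi\circ\varphi$ and $W=\varphi(\{|\zeta|<1\})$. For $x=\varphi(\zeta)\in W\cap X$, let $a>0$ be the smallest singular value of $A=g'(\zeta)$. With constants independent of $x$, we have
$$j(x)\le C|\det A|^2\le C'a^2 .$$
Since $g'$ and $g''$ are bounded, there is $b>0$, independent of $x$, such that $ba<1$ and $\|g'(\eta)-A\|\le a/2$ on the ball $\{|\eta-\zeta|\le ba\}$. For $|z|<ba^2/2$, the map
$$\eta\longmapsto\eta+A^{-1}\big(\pi(x)+z-g(\eta)\big)$$
is a contraction of this ball into itself. Its fixed point $\eta(z)$ is holomorphic in $z$, and $\varphi(\eta(z))$ extends $\sigma_x$. So $\delta(x)\ge ba^2/2\ge b\,j(x)/(2C')$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition \ref{key}]
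Define
$$w=\frac{j^2}{\delta}\,e^{\delta-1}\ \text{ on }X,\qquad w=0\ \text{ on }M\setminus X .$$
On $X$ we have $j^2/(e\delta)\le w\le j^2/\delta\le j/\delta$. By Lemma \ref{radius}~(iii), $w$ tends to $0$ at the zeros of $j$, so it is continuous on $M$.

The function $u=-\log\delta$ is nonnegative, locally Lipschitz and subharmonic on $X$. The chain rule \eqref{chain}, applied to the function $t+e^{-t}$, and Lemma \ref{radius}~(i) give
$$\Delta(\delta-\log\delta)\ \ge\ e^{-u}|\nabla u|^2=\frac{|\nabla\delta|^2}{\delta}\ \ge\ \frac j\delta\ \ge\ w .$$
Together with \eqref{logj}, this yields
\begin{equation}\label{KO}
\Delta\log w\ \ge\ w-2\kappa\quad\text{on }X .
\end{equation}

We now truncate $\log w$ from below. Fix a smooth convex function $\phi$ with $\phi=0$ on $(-\infty,-1]$ and $\phi'=1$ on $[0,+\infty)$. Then $0\le\phi'\le1$ and $0\le\phi(t)\le\max(1+t,0)\le2e^{t/2}$. Put $h=\phi(\log w)$ on $X$ and $h=0$ on $M\setminus X$. We claim that, on the whole of $M$,
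\begin{equation}\label{trunc}
0\le h\le2\sqrt w\qquad\text{and}\qquad\Delta h\ \ge\ w-1-2\kappa .
\end{equation}
The first assertion is clear. The second holds on $X$, where \eqref{chain} and \eqref{KO} give $\Delta h\ge\phi'(\log w)(w-2\kappa)$, with $\phi'(\log w)=1$ as soon as $w\ge1$. It also holds on the open set $\{w<1/e\}$, where $h=0$. These two open sets cover $M$.

Choose $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and $\psi=1$ on $\rho B$. On $M$,
$$|\Delta(\psi^4)|=\big|4\psi^3\Delta\psi+12\psi^2|\nabla\psi|^2\big|\le C\psi^2,$$
where $C$ depends only on $\rho$ and $l$. The integral $I=\int_M\psi^4w\,dV$ is finite, because $w$ is continuous and $M$ is closed in $B$. Testing \eqref{trunc} against $\psi^4$, we obtain
$$I-\int_M\psi^4(1+2\kappa)\,dV\ \le\ \int_Mh\,\Delta(\psi^4)\,dV\ \le\ 2C\int_M\psi^2\sqrt w\,dV\ \le\ \frac I2+2C^2\Vol(M).$$
Hence $I\le(2+4C^2)\Vol(M)+4\int_M\kappa\,dV$. As $j^2/\delta\le ew$, Lemma \ref{curv} completes the proof.
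\end{proof}

\section{Proof of the criterion}

We return to the sequence $M_n$ of Theorem \ref{main}, and write $V_n=\Vol(M_n)$. Passing to a subsequence does not change $T$, and we do so freely. We first choose a projection whose Jacobian on $M_n$ is seldom small. Proposition \ref{key} then shows that most of $M_n$ consists of graphs over the cubes of a fine grid. Finally, we take limits of these graphs.

\subsection{Choice of the projection}

Let $m_n$ be the image of the probability measure $dV/V_n$ on $M_n$ under the map $x\mapsto T_xM_n$. We may assume that $m_n$ converges to a probability measure $m$ on the compact space $G(s,l)$. For each $E$, we have $j(E,D)>0$ for almost every $D$. By Fubini's theorem, we can therefore fix $D$ such that $j(E,D)>0$ for $m$-almost every $E$. Then
$$\theta(\epsilon)=m\{E:\ j(E,D)\le\epsilon\}$$
tends to $0$ with $\epsilon$. Let $\pi$ be the projection along this $D$, and let $j_n$ and $\delta_n$ be the functions associated with $M_n$ and $\pi$. Since the set defining $\theta(\epsilon)$ is closed,
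\begin{equation}\label{vertical}
\limsup_{n\to\infty}\frac1{V_n}\Vol\{x\in M_n:\ j_n(x)\le\epsilon\}\le\theta(\epsilon).
\end{equation}

\subsection{Construction of the good islands}

Let $\Qcal_k$ be the family of open dyadic cubes of side $2^{-k}$ in $\Cc^s\simeq\Rr^{2s}$. Their diameter is $t_k=\sqrt{2s}\,2^{-k}$. The open sets
$$\Omega_k=B\cap\bigcup_{Q\in\Qcal_k}\pi^{-1}(Q)$$
decrease with $k$. For each real coordinate, only countably many level hyperplanes carry mass for $\pi_*\|T\|$. So, after translating all the grids by one suitable vector, we have
\begin{equation}\label{walls}
\|T\|(B\setminus\Omega_k)=0\quad\text{for all }k.
\end{equation}

For $Q\in\Qcal_k$, let $\Scal_Q$ be the set of holomorphic maps $\sigma:Q\to\overline B$ with $\pi\circ\sigma=\mathrm{id}$. By Montel's theorem, it is a compact metrizable space for locally uniform convergence. Borrowing the term from \cite{Det2}, we call $\sigma(Q)$ a \emph{good island} of $M_n$ if $\sigma\in\Scal_Q$ and $\sigma(Q)\subset M_n$.

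Two good islands of $M_n$ over $Q$ that meet are equal, by the uniqueness of the local inverse of $\pi_{|M_n}$ and analytic continuation. Each has volume at least $\Vol(Q)$, so there are at most $V_n/\Vol(Q)$ of them. Let $\nu_{Q,n}$ be the measure on $\Scal_Q$ giving mass $1/V_n$ to each of them, and set
$$S_{k,n}=\sum_{Q\in\Qcal_k}\int[\sigma(Q)]\,d\nu_{Q,n}(\sigma).$$
A good island restricts to good islands over the cubes of the next grid, so
\begin{equation}\label{order}
0\le S_{k,n}\le S_{k+1,n}\le T_n .
\end{equation}

Consider a point $x\in M_n\cap\Omega_k$ lying in no good island over $\Qcal_k$. If $j_n(x)>\epsilon$, then $\delta_n(x)\le t_k$, since otherwise the inverse branch through $x$ would be defined on the whole cube containing $\pi(x)$. So either $j_n(x)\le\epsilon$ or $j_n(x)^2/\delta_n(x)\ge\epsilon^2/t_k$. We bound the volume of the first set by \eqref{vertical}, and that of the second, inside $\rho B$, by Proposition \ref{key} and the hypothesis $\Vol(\widetilde{M_n})=O(V_n)$. This gives
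\begin{equation}\label{defect}
\limsup_{n\to\infty}\|T_n-S_{k,n}\|(\rho B\cap\Omega_k)\ \le\ \theta(\epsilon)+C_\rho\,\frac{t_k}{\epsilon^2}
\end{equation}
for all $0<\rho<1$ and $\epsilon>0$, with $C_\rho$ independent of $k$ and $\epsilon$.

\subsection{Woven character of the limit}

The mass of $\nu_{Q,n}$ is at most $1/\Vol(Q)$. After a diagonal extraction, $\nu_{Q,n}$ converges to a measure $\nu_Q$ on $\Scal_Q$, for every cube $Q$ of every grid. If $\alpha$ is a test form on $\Omega_k$ and $Q\in\Qcal_k$, the function $\sigma\mapsto\int_Q\sigma^*\alpha$ is continuous on $\Scal_Q$. Hence $S_{k,n}$ converges in $\Omega_k$ to
$$S_k=\sum_{Q\in\Qcal_k}\int[\sigma(Q)]\,d\nu_Q(\sigma).$$

This current is uniformly woven in $\Omega_k$. Indeed, let $x\in B\cap\pi^{-1}(Q)$. Take a polydisc $P'\Subset Q$ containing $\pi(x)$, and the polydisc $P''$ of center $0$ and radius $2$ in $D\simeq\Cc^{l-s}$. The graphs $\sigma(P')$, for $\sigma\in\Scal_Q$, are irreducible analytic subsets of $P=P'\times P''$, and their volumes are uniformly bounded by Cauchy's inequalities. So Definition \ref{def1} holds with $U=P\cap B$, the measure $\lambda$ being the image of $\nu_Q$ under $\sigma\mapsto\sigma(P')$.

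If $s=l-1$, then $S_k$ is uniformly laminar. To see this, let $\sigma$ and $\sigma'$ belong to the support of $\nu_Q$. They are limits of elements $\sigma_n$ and $\sigma_n'$ of the support of $\nu_{Q,n}$. The difference $\sigma_n-\sigma'_n$ has values in $D\simeq\Cc$. It vanishes everywhere or nowhere on $Q$, because good islands are equal or disjoint. By Hurwitz's theorem the same holds for $\sigma-\sigma'$, so the graphs $\sigma(Q)$ and $\sigma'(Q)$ are equal or disjoint.

Extend $S_k$ by zero to $B$. Passing to the limit in \eqref{order} gives $0\le S_k\le T$ on $\Omega_k$, hence on $B$. It also gives $S_k\le S_{k+1}$ on $\Omega_{k+1}$, hence on $B$, since by \eqref{walls} neither current has mass outside $\Omega_{k+1}$. Finally, \eqref{walls}, \eqref{defect} and the lower semicontinuity of mass on open sets imply
$$\|T-S_k\|(\rho B)\ \le\ \theta(\epsilon)+C_\rho\,\frac{t_k}{\epsilon^2}.$$
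Letting $k\to\infty$ and then $\epsilon\to0$, we see that $S_k$ increases to $T$ on every ball $\rho B$, and therefore on $B$. As $\|T\|(\partial\Omega_k)=0$ by \eqref{walls}, Definition \ref{def2} is satisfied: $T$ is woven, and it is laminar if $s=l-1$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{00}

\bibitem{BP} P. Baras and M. Pierre, \textit{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier, {\bf 34} (1984), 185--206.

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \textit{Polynomial diffeomorphisms of $\Cc^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math., {\bf 112} (1993), 77--125.

\bibitem{Bi} E. Bishop, \textit{Conditions for the analyticity of certain sets}, Michigan Math. J., {\bf 11} (1964), 289--304.

\bibitem{Det1} H. de Th\'elin, \textit{Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup., {\bf 37} (2004), 304--311.

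\bibitem{Det2} H. de Th\'elin, \textit{Un crit\`ere de laminarit\'e locale en dimension quelconque}, arXiv:math/0512028.

\bibitem{DD} H. de Th\'elin and T.-C. Dinh, \textit{Dynamics of automorphisms on compact K\"ahler manifolds}, arXiv:1009.5796.

\bibitem{Di} T.-C. Dinh, \textit{Suites d'applications m\'eromorphes multivalu\'ees et courants laminaires}, J. Geom. Anal., {\bf 15} (2005), 207--227.

\bibitem{Du1} R. Dujardin, \textit{Laminar currents in $\Pp^2$}, Math. Ann., {\bf 325} (2003), 745--765.

\bibitem{Du2} R. Dujardin, \textit{Geometric methods in holomorphic dynamics}, arXiv:2109.04185.

\bibitem{Ho} L. H\"ormander, \textit{An introduction to complex analysis in several variables}, third edition, North-Holland (1990).

\bibitem{Ke} J. B. Keller, \textit{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math., {\bf 10} (1957), 503--510.

\bibitem{LS} R. Langevin and T. Shifrin, \textit{Polar varieties and integral geometry}, Amer. J. Math., {\bf 104} (1982), 553--605.

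\bibitem{Os} R. Osserman, \textit{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math., {\bf 7} (1957), 1641--1647.

\bibitem{SW} N. Sibony and P. M. Wong, \textit{Some results on global analytic sets}, S\'eminaire Pierre Lelong--Henri Skoda, Lecture Notes in Math., {\bf 822} (1980), 221--237.

\end{thebibliography}

\end{document}
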